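\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\PK}{\mathcal P(K)}
\newcommand{\MK}{\mathbb M_+(K)}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathbf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\Box$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

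\begin{document}

\title{Large Deviations for Random Matricial Moment Problems\\ on Compact Sets in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an infinite compact subset of $\R^d$. We draw a uniform point in the space of moments of order at most $n$ of the $p\times p$ matrix probability measures on $K$, and represent it by a measure. We prove that these random measures satisfy a large deviation principle (LDP), with speed equal to the number of moments, if and only if the Fekete points of $K$ have a limiting distribution. The rate function is then $p$ times the reversed matricial Kullback information with respect to this distribution. The LDP holds for all non-pluripolar sets and all semialgebraic sets, with the equilibrium measure as reference, and it fails for a countable subset of $[0,1]$. It was known for the interval and the circle. We also obtain moderate deviations and a LDP under moment constraints. The proofs replace canonical moments by a Szeg\H o-type theorem for volumes of convex bodies.
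\end{abstract}

\section{Introduction}

\subsection{Preliminary: notation}

Fix integers $p,d\ge1$ and an infinite compact set $K\subset\R^d$. Let $\Sp$ be the space of Hermitian $p\times p$ matrices, with the Loewner order and the Frobenius norm $\|\cdot\|$. We write $\MK$ for the cone of finite Borel measures on $K$ whose values are nonnegative elements of $\Sp$, and $\PK$ for the subset on which $\mu(K)=I_p$. For continuous $f:K\to\R$ and $F:K\to\Sp$ put
\[
\mu(f)=\int f\,d\mu\in\Sp,\qquad \la F,\mu\ra=\int\tr(F\,d\mu)\in\R .
\]
The maps $\la F,\cdot\ra$ define the weak topology, for which $\PK$ is compact and metrizable. Inequalities between functions are meant pointwise on $K$. A \emph{Hermitian polynomial} is a polynomial on $\R^d$ with coefficients in $\Sp$.

Let $V_n$ be the space of restrictions to $K$ of the real polynomials of degree at most $n$, and let $N_n=\dim V_n$. For large $n$, $N_n$ is given by the Hilbert polynomial of the Zariski closure of $K$. Its degree is the dimension $r\geq1$ of this closure. Hence, for fixed $k$,
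\begin{equation}\label{hilbert}
N_n-N_{n-k}=O(N_n/n),\qquad \log N_n=O(\log n).
\end{equation}
For example, $N_n=\binom{n+d}{d}$ if $K$ has positive Lebesgue measure, and $N_n=2n+1$ for the unit circle $\T\subset\R^2$.

We collect the moments of $\mu$ up to order $n$ in the linear map $\m_n(\mu):V_n\to\Sp$, $f\mapsto\mu(f)$. The matricial moment space is
\begin{equation}\label{momspace}
\M_n^K=\{\m_n(\mu):\ \mu\in\PK\}.
\end{equation}
In a basis $1,e_2,\dots,e_{N_n}$ of $V_n$, it is the set of arrays $(\mu(e_2),\dots,\mu(e_{N_n}))$. It is a convex body of dimension $p^2(N_n-1)$, see Section \ref{sfek}, so it carries a uniform distribution. We call $(\mu_n)$ a \emph{uniform sequence} if each $\mu_n$ is a random element of $\PK$ and $\m_n(\mu_n)$ is uniform on $\M_n^K$. Such sequences exist by measurable selection.

\subsection{What is proved here?}

We determine the large deviations of uniform sequences. The subject starts with \citet{CKS}, who showed for $K=[0,1]$ and $p=1$ that the first moments of $\mu_n$ tend to those of the arcsine law, with Gaussian fluctuations. The LDP is due to \citet{GL} on $[0,1]$ and to \citet{Loz} on $\T$. For $p>1$, \citet{DN} proved a central limit theorem on $[0,1]$, and \citet{GNRW} proved the LDP on $[0,1]$ and on $\T$. These two theorems of \citet{GNRW} are our starting point.

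Later work changed the distribution and kept the dimension equal to one. \citet{DTV18} study non-uniform laws on the moment spaces of an interval, a half-line and the line. \citet{DTV20} study sections of these spaces in which some moments are prescribed. Related LDPs hold for spectral measures of random matrices, see \citet{GR} and \citet{GNR19,GNR20}. The only multivariate LDP that we know of is that of \citet{Loz} on the simplex. It concerns a different randomization: its reference measure is the uniform one, whereas \eqref{momspace} leads to the arcsine law on the one-dimensional simplex.

The results on $[0,1]$ and $\T$ rest on the independence of the canonical moments. Nothing similar is available for a general $K$. In several variables, $\M^K_n$ is in general not even described by the positivity of finitely many Hankel matrices.

We treat every $K$, $d$ and $p$. Theorem \ref{main} states that a uniform sequence satisfies a LDP with speed $N_n$ exactly when the Fekete points of $K$ have a limiting distribution $\nu$. The rate function is then
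\begin{equation}\label{rate}
\I_\nu(\mu)=-p\int_K\log\det W\,d\nu\ \in[0,\infty],
\end{equation}
where $d\mu=W\,d\nu+d\mu^s$ is the Lebesgue decomposition of $\mu$ with respect to $\nu$. With the equidistribution theorem of \citet{BBW}, this gives the LDP for every non-pluripolar set and every semialgebraic set, and identifies $\nu$ as the equilibrium measure. Cubes, balls, simplices, spheres and tori are all covered. So are unions of intervals and Cantor sets of positive capacity. As far as we know, even the law of large numbers for $p=1$ is new for these sets, apart from the interval and the circle.

The main step is a comparison of volumes. We use the Lagrange basis at the Fekete points as coordinates. For a Hermitian polynomial $G$, the map $\mu\mapsto G\mu G$ then acts block diagonally on the moments, once those of the highest degrees are discarded. The discarded moments form a proportion $O(1/n)$ of the total. In these coordinates each of them changes the volume by at most a power of $N_n$, so together they are negligible at speed $N_n$.

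Section \ref{sgen} contains the volume estimate, the LDP and the moderate deviations. Section \ref{sref} identifies the reference measure and gives a set for which there is no LDP. Section \ref{scon} deals with constrained moments. The proofs are in Section \ref{sproofs}, and two auxiliary lemmas are in the Appendix.

\section{Matrix measures on a compact set}\label{sgen}

\subsection{Fekete coordinates for matrix measures on $K$}\label{sfek}

We write $N=N_n$ when $n$ is understood.

\begin{definition}
Let $e_1,\dots,e_N$ be a basis of $V_n$. Points $x_1,\dots,x_N$ that maximize $|\det(e_i(x_j))|$ over $K^N$ are called \emph{Fekete points} of order $n$. Their \emph{Fekete measure} is $\nu_n=N^{-1}\sum_i\delta_{x_i}$.
\end{definition}

This notion does not depend on the basis. For each $n$ we fix an arbitrary system of Fekete points. Let $\ell_1,\dots,\ell_N$ be the basis of $V_n$ with $\ell_i(x_j)=\delta_{ij}$. Cramer's rule and the maximality of the determinant give the classical bound
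\begin{equation}\label{lagr}
|\ell_i|\le1\quad\text{on }K .
\end{equation}
The \emph{Fekete coordinates} of a linear map $L:V_n\to\Sp$ are the matrices $y_i=L(\ell_i)$. Thus
\begin{equation}\label{interp}
L(f)=\sum_{i=1}^Nf(x_i)\,y_i\qquad(f\in V_n).
\end{equation}
The measure $\sum_iy_i\delta_{x_i}$ has coordinates $(y_i)$. Therefore $\M_n^K$ contains all arrays with $y_i\ge0$ and $\sum_iy_i=I_p$, and has nonempty interior in the affine space $\{L(1)=I_p\}$.

For continuous $F>0$, consider the convex body
\[
B_n(F)=\{\m_n(\mu):\ \mu\in\MK,\ \la F,\mu\ra\le1\},
\]
which has dimension $p^2N$. The next statement is an analogue, for these bodies, of Szeg\H o's first limit theorem for Toeplitz determinants.

\begin{theorem}\label{volume}
Let $G$ be a Hermitian polynomial of degree at most $k$, and let $F=G^2$ satisfy $\kappa^{-1}I_p\le F\le\kappa I_p$. Then, for all $n\ge2k$,
\[
\left|\log\frac{\vol B_n(F)}{\vol B_n(I_p)}+pN_n\int\log\det F\,d\nu_n\right|
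\le3p^2\,(N_n-N_{n-2k})\log(2p\kappa N_n).
\]
\end{theorem}

\subsection{Large deviations}

We use the terminology of \citet{DZ}. Random variables $X_n$ satisfy a LDP with speed $a_n$ and rate function $I$ if $I$ is nonnegative and lower semicontinuous and
\[
\liminf_n\frac1{a_n}\log\Prob(X_n\in O)\ge-\inf_OI,\qquad
\limsup_n\frac1{a_n}\log\Prob(X_n\in C)\le-\inf_CI
\]
for open $O$ and closed $C$. The rate function is good if its sublevel sets are compact.

For any scalar probability measure $\nu$ on $K$, the function $\I_\nu$ of \eqref{rate} is a good rate function on $\PK$ and vanishes only at $\nu I_p$ (Lemma \ref{entropy}). For $p=1$ it is the Kullback information of $\nu$ with respect to $\mu$. Here is our main result.

\begin{theorem}\label{main}
Let $K\subset\R^d$ be an infinite compact set and let $(\mu_n)$ be a uniform sequence.
\begin{itemize}
\item[(i)] If $\nu_n\to\nu$ weakly, then $(\mu_n)$ satisfies a LDP in $\PK$ with speed $N_n$ and good rate function $\I_\nu$. In particular $\mu_n\to\nu I_p$ in probability. The same implication holds along any subsequence.
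\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $(\nu_n)$ converges weakly;
\item[(b)] $(\mu_n)$ converges in distribution;
\item[(c)] $(\mu_n)$ satisfies a LDP with speed $N_n$ and some rate function.
\end{itemize}
\end{itemize}
\end{theorem}

For a fixed number of moments, the rate function on $[0,1]$ or $\T$ is expressed by Hankel or Toeplitz determinants. In general it is the value of a finite-dimensional concave program, the dual of a maximum entropy problem (compare \citealp{BL}). If $F$ is a Hermitian polynomial of degree at most $k$, then $\la F,\mu\ra$ depends only on $L=\m_k(\mu)$, and we denote it by $\la F,L\ra$.

\begin{corollary}\label{finite}
Assume that $\nu_n\to\nu$ and fix $k$. Then $\m_k(\mu_n)$ satisfies a LDP in $\M_k^K$ with speed $N_n$ and good rate function
\[
\I_{\nu,k}(L)=p\,\sup_F\Big\{p-\la F,L\ra+\int\log\det F\,d\nu\Big\},
\]
where $F$ runs over the Hermitian polynomials of degree at most $k$ that are positive definite on $K$.
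\end{corollary}

\subsection{Moderate deviations}

The error term in Theorem \ref{volume} is small enough to give Gaussian behaviour on a range of smaller scales.

\begin{theorem}\label{mdp}
Assume that $\nu_n\to\nu$. Let $f_1,\dots,f_q$ be real polynomials such that $1,f_1,\dots,f_q$ are orthonormal in $L^2(\nu)$. Let $a_n>0$ satisfy
\[
\frac{a_n}{N_n}\to0,\qquad\frac{n\,a_n}{N_n\log n}\to\infty .
\]
Then the vectors
\[
Z_n=\sqrt{\frac{pN_n}{a_n}}\,\big(\mu_n(f_j)-\nu_n(f_j)I_p\big)_{1\le j\le q}
\]
satisfy a LDP in $\Sp^{\,q}$ with speed $a_n$ and good rate function $z\mapsto\frac12\sum_j\tr z_j^2$.
\end{theorem}

Our estimate does not reach smaller speeds $a_n$, and we do not prove a central limit theorem.

\section{The reference measure}\label{sref}

\subsection{Non-pluripolar sets and semialgebraic sets}

We refer to \citet{Kli} for pluripotential theory. A subset of a complex manifold is pluripolar if it is locally contained in the set where a plurisubharmonic function, not identically $-\infty$, equals $-\infty$. Subsets of $\R^d$ of positive Lebesgue measure are non-pluripolar in $\C^d$. For $d=1$, non-pluripolar means of positive logarithmic capacity.

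If $K$ is non-pluripolar in $\C^d$, its \emph{equilibrium measure} $\nu_K$ is the Monge--Amp\`ere measure $(dd^cv_K^*)^d$, normalized to have mass one. Here $v_K^*$ is the upper semicontinuous regularization of
\[
v_K=\sup\{v:\ v\text{ plurisubharmonic},\ v(z)\le\log^+|z|+O(1),\ v\le0\text{ on }K\}.
\]

Sets such as spheres are pluripolar in $\C^d$ and must be viewed inside their Zariski closure $X\subset\mathbb P^d(\C)$. For each irreducible component $X_a$ of $X$, choose a resolution of singularities $\varphi_a:Y_a\to X_a$ that is an isomorphism over the smooth locus. Put
\[
\mathcal L_a=\varphi_a^*\mathcal O(1),\qquad K_a=\varphi_a^{-1}(K\cap X_a).
\]
The line bundle $\mathcal L_a$ is big and nef. The standard trivialization of $\mathcal O(1)$ over $\C^d$ gives it a flat metric over $K_a$, and turns sections of $\mathcal L_a^{\otimes n}$ into functions on $K_a$.

\begin{definition}
The set $K$ is \emph{thick} if $K_a$ is non-pluripolar in $Y_a$ for each component $X_a$ of maximal dimension $r$. In that case let $\omega_a$ be the equilibrium probability measure of $K_a$ for the flat metric on $\mathcal L_a$, as defined in \citet{BBW}, and set
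\[
\nu_K=\frac{\sum_a\deg(X_a)\,(\varphi_a)_*\omega_a}{\sum_a\deg(X_a)},
\]
where both sums run over the components of dimension $r$.
\end{definition}

If $K$ is non-pluripolar in $\C^d$, then $X=\mathbb P^d(\C)$, the set $K$ is thick, and the two definitions of $\nu_K$ agree.

\begin{theorem}\label{thick}
If $K$ is thick, every uniform sequence satisfies a LDP with speed $N_n$ and good rate function $\I_{\nu_K}$. This applies to all compact subsets of $\R^d$ that are non-pluripolar in $\C^d$, and to all infinite compact semialgebraic sets.
\end{theorem}

For several classical sets the density of $\nu_K$ is explicit, see \citet{BT} and \citet{Bar}. Up to normalization it is
\[
\begin{array}{ll}
\prod_{i}\big(t_i(1-t_i)\big)^{-1/2}&\text{on the cube }[0,1]^d,\\[4pt]
(1-|t|^2)^{-1/2}&\text{on the unit ball},\\[4pt]
\big(t_1\cdots t_d\,(1-t_1-\dots-t_d)\big)^{-1/2}&\text{on the standard simplex}.
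\end{array}
\]
On the boundary of a convex polygon, $\nu_K$ is the average of the arcsine laws of the sides. All sides receive the same mass, whatever their lengths.

Some hypothesis on $K$ is necessary.

\begin{prop}\label{counter}
There is a countable compact set $K\subset[0,1]$ on which, for every $p$, no uniform sequence converges in distribution or satisfies a LDP with speed $N_n$.
\end{prop}

\subsection{The homogeneous case}

In the presence of enough symmetry, Theorem \ref{main} identifies $\nu$ without any potential theory.

\begin{corollary}\label{homog}
Let $K$ be an infinite orbit of a compact group of orthogonal transformations of $\R^d$, and let $\nu$ be its invariant probability measure. Every uniform sequence satisfies a LDP with speed $N_n$ and good rate function $\I_\nu$.
\end{corollary}

This covers the trigonometric moment problem on tori of any dimension, as well as spheres and compact matrix groups.

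\begin{remark}\rm
For $K=[0,1]$ we have $N_n=n+1$, and Theorem \ref{thick} is the LDP of \citet{GNRW} on the interval. For $K=\T$ we have $N_n=2n+1$. At speed $n$, Corollary \ref{homog} then gives the rate function $-\frac p\pi\int\log\det W(\theta)\,d\theta$, which is their result on the circle. Neither result is used in our proofs.
\end{remark}

\section{Application: Random matricial moments under constraints}\label{scon}

Let $F_1,\dots,F_q$ be Hermitian polynomials of degree at most $k$, and put $\Phi(\mu)=(\la F_i,\mu\ra)_{1\le i\le q}$. Fix a point $c$ in the interior of $\Phi(\PK)\subset\R^q$ and let
\[
\mathcal P_c=\{\mu\in\PK:\ \Phi(\mu)=c\}.
\]
For $n\ge k$, the set $\m_n(\mathcal P_c)$ is a section of $\M_n^K$ of codimension $q$ that meets the interior of $\M_n^K$. It has its own uniform distribution.

\begin{theorem}\label{constr}
Assume that $\nu_n\to\nu$. For $n\geq k$ let $\mu_n^c$ be a random element of $\mathcal P_c$ such that $\m_n(\mu^c_n)$ is uniform on $\m_n(\mathcal P_c)$. Then $\min_{\mathcal P_c}\I_\nu$ is finite, and $(\mu_n^c)$ satisfies a LDP in $\mathcal P_c$ with speed $N_n$ and good rate function $\I_\nu-\min_{\mathcal P_c}\I_\nu$.
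\end{theorem}

The case where $K=[0,1]$, $p=1$ and the $F_i$ are monomials is the functional LDP of \citet[Section 2]{DTV20}.

\section{Proofs}\label{sproofs}

We use twice the following Jacobian, which is obtained by diagonalizing $G$: for $G\in\Sp$,
\begin{equation}\label{jac}
\text{the map }y\mapsto GyG\text{ of }\Sp\text{ has determinant }(\det G^2)^{p}.
\end{equation}
We also fix a norm $|\cdot|$ on the moments of each order $j$. By the Stone--Weierstrass theorem, the sets $\{\sigma':|\m_j(\sigma')-\m_j(\sigma)|<\delta\}$ form a base of neighbourhoods of $\sigma$ in $\MK$.

\subsection{Proof of Theorem \ref{volume}}

We work in Fekete coordinates, with the Euclidean norm $(\sum_i\|y_i\|^2)^{1/2}$. Define a linear map $T$ by
\[
(Ty)_i=G(x_i)\,y_i\,G(x_i).
\]
By \eqref{jac}, $\log\det T=pN\int\log\det F\,d\nu_n$. It therefore suffices to compare the volumes of
\[
A=T\,B_n(F)\qquad\text{and}\qquad A'=B_n(I_p).
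\]
We check the hypotheses of Lemma \ref{convex}.

\medskip\noindent\emph{The two bodies have the same projection.}
Let $\pi$ be the restriction of linear maps from $V_n$ to $V_{n-2k}$. Its kernel has dimension $s=p^2(N_n-N_{n-2k})$. Let $\mu\in\MK$ have coordinates $y$, and denote by $G\mu G$ the measure $G(x)\,d\mu(x)\,G(x)$. For $f\in V_{n-2k}$,
\[
\big((G\mu G)(f)\big)_{\alpha\beta}=\sum_{\gamma,\eta}\int f\,G_{\alpha\gamma}G_{\eta\beta}\,d\mu_{\gamma\eta}.
\]
Each integrand is a complex polynomial of degree at most $n$. Applying \eqref{interp} to its real and imaginary parts gives
\[
(G\mu G)(f)=\sum_if(x_i)\,G(x_i)y_iG(x_i).
\]
In other words, $\pi T\m_n(\mu)=\pi\m_n(G\mu G)$. Since $G$ is invertible on $K$, the map $\mu\mapsto G\mu G$ is a bijection of $\MK$. Moreover $\la I_p,G\mu G\ra=\la F,\mu\ra$. Hence $\pi A=\pi A'$.

\medskip\noindent\emph{Inner radius.}
Both bodies contain the set $\{y:\ y_i\ge0,\ \sum_i\tr y_i\le1\}$. For $A'$ use the measure $\sum_iy_i\delta_{x_i}$, and for $A$ use $\sum_iG(x_i)^{-1}y_iG(x_i)^{-1}\delta_{x_i}$. This set contains the ball of radius $\rho=1/(2pN)$ centred at $(\rho I_p,\dots,\rho I_p)$.

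\medskip\noindent\emph{Outer radius.}
The density of $\mu$ with respect to $\tr\mu$ is nonnegative with trace one, so its norm is at most one. By \eqref{lagr}, $\|y_i\|\le\tr\mu(K)$. If $\la F,\mu\ra\le1$, then $\tr\mu(K)\le\kappa$ and $\|(Ty)_i\|\le\kappa\|y_i\|\le\kappa^2$. As $\kappa\geq1$, both bodies lie in the ball of radius $R=\kappa^2\sqrt N$ centred at the origin.

\medskip
Lemma \ref{convex}, in dimension $D=p^2N$, now yields
\[
\Big|\log\frac{\vol A}{\vol A'}\Big|\le s\log\big(2e\,p^3\kappa^2N^{5/2}\big)\le3s\log(2p\kappa N).
\]
This is the assertion. \fin

\subsection{Proof of Theorem \ref{main}}\label{smain}

\subsubsection*{Step 1: the Laplace transform}

We remove the normalization $\mu(K)=I_p$ by means of a Wishart matrix, as is done for spectral measures in \citet{GR} and \citet{GNR19}. Put $u=u_n=pN_n$. Let $S_n$ be a positive definite random matrix, independent of $\mu_n$, with density proportional to $(\det S)^{u-p}e^{-u\tr S}$. It has the law of the average of $u$ independent matrices $\xi\xi^*$, where $\xi$ is a standard complex Gaussian vector. Hence $S_n\to I_p$ in probability. Define
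\[
\sigma_n=S_n^{1/2}\mu_nS_n^{1/2},\qquad
\Lambda_n(F)=\frac1{u}\log\E\exp\big(u\la I_p-F,\sigma_n\ra\big),
\]
and let $\mathcal C_n=\m_n(\MK)$ be the moment cone.

\begin{lemma}\label{laplace}
\begin{itemize}
\item[(i)] $\m_n(\sigma_n)$ has a density proportional to $e^{-u\tr L(1)}$ on $\mathcal C_n$.
\item[(ii)] For fixed $k$ and $\kappa$, uniformly over the functions $F=G^2$ of Theorem \ref{volume},
\[
\Lambda_n(F)=-\int\log\det F\,d\nu_n+O\Big(\frac{\log n}n\Big).
\]
\item[(iii)] For every continuous $F>0$, $\ \Lambda_n(F)+\int\log\det F\,d\nu_n\to0$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}
The map $(S,L')\mapsto S^{1/2}L'S^{1/2}$ is a bijection from $\{S>0\}\times\M_n^K$ onto $\{L\in\mathcal C_n:L(1)>0\}$, a set of full measure in $\mathcal C_n$. In a basis $1,e_2,\dots,e_N$ of $V_n$ its differential is block triangular. By \eqref{jac} its Jacobian is $(\det S)^{p(N-1)}=(\det S)^{u-p}$. This proves (i).

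Let $F=G^2$, $n\ge2k$ and $D=p^2N$. Then $B_n(F)=\{L\in\mathcal C_n:\la F,L\ra\le1\}$, and by homogeneity
\[
\int_{\mathcal C_n}e^{-u\la F,L\ra}\,dL=D!\,u^{-D}\vol B_n(F).
\]
(This is the usual formula for the Koszul--Vinberg characteristic function of a cone.) By (i),
\[
e^{u\Lambda_n(F)}=\frac{\vol B_n(F)}{\vol B_n(I_p)}.
\]
So (ii) follows from Theorem \ref{volume} and \eqref{hilbert}.

Finally let $F>0$ be continuous and let $0<\eta<1$. Uniform approximation of $((1\pm\eta/2)F)^{1/2}$ gives Hermitian polynomials $G_\pm$ with
\[
(1-\eta)F\le G_-^2\le F\le G_+^2\le(1+\eta)F .
\]
Since $\sigma_n$ is nonnegative, $\Lambda_n(G_+^2)\le\Lambda_n(F)\le\Lambda_n(G_-^2)$. Apply (ii) and let $\eta\to0$ to obtain (iii). \fin

\medskip
In Steps 2 and 3, $n$ tends to infinity along a subsequence on which $\nu_n\to\nu$. Thus $\Lambda_n(F)\to-\int\log\det F\,d\nu$ for every continuous $F>0$.

\subsubsection*{Step 2: the upper bound}

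Fix $\mu\in\PK$, a continuous $F>0$ and $\delta>0$. By continuity there are neighbourhoods $U$ of $\mu$ and $\Omega$ of $I_p$ such that
\[
\la I_p-F,S^{1/2}\mu'S^{1/2}\ra\ge p-\la F,\mu\ra-\delta\qquad(\mu'\in U,\ S\in\Omega).
\]
By independence,
\[
e^{u\Lambda_n(F)}\ge\Prob(S_n\in\Omega)\,\Prob(\mu_n\in U)\,e^{u(p-\la F,\mu\ra-\delta)} .
\]
Since $\Prob(S_n\in\Omega)\to1$,
\[
\limsup_n\frac1{N_n}\log\Prob(\mu_n\in U)\le-p\Big(p-\la F,\mu\ra+\int\log\det F\,d\nu\Big)+p\delta .
\]
By Lemma \ref{entropy}, the infimum of the right side over $F$ and $\delta$ is $-\I_\nu(\mu)$. Closed subsets of $\PK$ are compact, so a finite covering gives the upper bound.

\subsubsection*{Step 3: the lower bound}

Let $W>0$ be continuous, let $\tau\in\MK$, and put $\sigma=W\nu+\tau$. We claim that for every open neighbourhood $O$ of $\sigma$ in $\MK$,
\begin{equation}\label{lower}
\liminf_n\frac1u\log\Prob(\sigma_n\in O)\ge p-\tr\sigma(K)+\int\log\det W\,d\nu .
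\end{equation}

Suppose first that $\tau=0$. We make the usual exponential change of measure. Put $F=W^{-1}$ and
\[
d\mathbb Q_n=\exp\big(u\la I_p-F,\sigma_n\ra-u\Lambda_n(F)\big)\,d\Prob .
\]
For continuous $h:K\to\Sp$ and small $|t|$,
\[
\frac1u\log\E_{\mathbb Q_n}e^{ut\la h,\sigma_n\ra}=\Lambda_n(F-th)-\Lambda_n(F)
\longrightarrow\int\log\frac{\det F}{\det(F-th)}\,d\nu .
\]
The limit equals $t\la h,\sigma\ra+O(t^2)$. By the exponential Chebyshev inequality, $\la h,\sigma_n\ra\to\la h,\sigma\ra$ in $\mathbb Q_n$-probability. In particular $\mathbb Q_n(\sigma_n\in O)\to1$, and $\la I_p-F,\sigma_n\ra\to\tr\sigma(K)-p$ in $\mathbb Q_n$-probability. Now \eqref{lower} follows from
\[
\Prob(\sigma_n\in O)=\E_{\mathbb Q_n}\Big[\mathbf 1_{\{\sigma_n\in O\}}\exp\big(u\Lambda_n(F)-u\la I_p-F,\sigma_n\ra\big)\Big].
\]

A general $\tau$ may have mass outside the support of $\nu$, and we handle it by a translation. We may assume that $O=\{\sigma':|\m_j(\sigma')-\m_j(\sigma)|<\delta\}$. Let $O_0$ be the analogous neighbourhood of $W\nu$. For $n\ge j$, translation by $\m_n(\tau)$ maps $\m_n(O_0)$ into $\m_n(O)$. By Lemma \ref{laplace}(i),
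\[
\Prob(\sigma_n\in O)\ge e^{-u\tr\tau(K)}\,\Prob(\sigma_n\in O_0).
\]
This proves \eqref{lower} in general.

Now let $\mu=W\nu+\mu^s\in\PK$ with $\I_\nu(\mu)<\infty$, and let $U\subset\PK$ be an open neighbourhood of $\mu$. The set
\[
O=\{\sigma\in\MK:\ \sigma(K)>0,\ \sigma(K)^{-1/2}\sigma\,\sigma(K)^{-1/2}\in U\}
\]
is open and contains $\mu$. Moreover $\sigma_n\in O$ if and only if $\mu_n\in U$.

There are continuous $W_j>0$ such that $W_j\to W$ in $L^1(\nu)$ and
\[
\liminf_j\int\log\det W_j\,d\nu\ge\int\log\det W\,d\nu .
\]
Indeed, $W+j^{-1}I_p$ can be approximated in $L^1(\nu)$ by continuous functions with values in the closed convex set $\{y\ge j^{-1}I_p\}$, and $\log\det$ is Lipschitz on this set. The measures $W_j\nu+\mu^s$ converge to $\mu$. So they eventually lie in $O$, and the traces of their masses tend to $p$. Applying \eqref{lower} to them and letting $j\to\infty$ gives
\[
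\liminf_n\frac1{N_n}\log\Prob(\mu_n\in U)\ge-\I_\nu(\mu).
\]
This proves the LDP. Since $\nu I_p$ is the only zero of $\I_\nu$, part (i) follows.

\subsubsection*{Step 4: the equivalence}

By (i), condition (a) implies (b) and (c). Conversely, let $\nu$ and $\nu'$ be two limit points of $(\nu_n)$. Under (b), part (i) shows that the limit law of $\mu_n$ is the Dirac mass at $\nu I_p$ and also at $\nu'I_p$. Under (c), uniqueness of rate functions \citep[Lemma 4.1.4]{DZ} gives $\I_\nu=\I_{\nu'}$, so these functions have the same zero. In both cases $\nu=\nu'$, and (a) follows by compactness. \fin

\begin{remark}\rm
The proof applies to other truncations and other systems of functions. Let $K$ be an infinite compact metric space. Let $(V_n)$ be an increasing sequence of finite-dimensional subspaces of $C(K,\R)$ that contain the constants and whose union is a dense subalgebra. Assume that for each $l$ the subspace
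\[
V_{n,l}=\{f\in V_n:\ fV_l\subset V_n\}
\]
has codimension $o(N_n/\log N_n)$ in $V_n$. Then Theorem \ref{main} holds. In the proof of Theorem \ref{volume}, replace $V_{n-2k}$ by $V_{n,l}$, where $V_l$ contains the real and imaginary parts of all products of two entries of $G$. The error in Lemma \ref{laplace}(ii) becomes $o(1)$, and the rest is unchanged.
\end{remark}

\subsection{Proof of Corollary \ref{finite}}

By the contraction principle, the LDP holds with rate function $\inf_{\mathcal D}\I_\nu$, where $\mathcal D=\{\mu\in\PK:\m_k(\mu)=L\}$. This set is compact and convex. The expression in Lemma \ref{entropy} is continuous, affine in $\mu$ and concave in $F$. By Sion's minimax theorem,
\begin{equation}\label{minimax}
\inf_{\mathcal D}\I_\nu=p\sup_{F>0}\Big\{p-\max_{\mu\in\mathcal D}\la F,\mu\ra+\int\log\det F\,d\nu\Big\},
\end{equation}
where $F$ is continuous.

On $C(K,\Sp)$ define $\psi(F)=\inf\la F',L\ra$, the infimum being over the Hermitian polynomials $F'\ge F$ of degree at most $k$. This functional is finite and sublinear, and $\psi(F)\ge\max_{\mathcal D}\la F,\cdot\ra$. For a given $F$, the Hahn--Banach theorem provides a linear functional that is bounded above by $\psi$ and equals $\psi$ at $F$. It is positive, because $\psi\le0$ on nonpositive functions. It agrees with $\la\cdot,L\ra$ in degree at most $k$. Hence it is represented by an element of $\mathcal D$, and $\psi(F)=\max_{\mathcal D}\la F,\cdot\ra$.

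Since $F'\ge F$ implies $\log\det F'\ge\log\det F$, the supremum in \eqref{minimax} may be restricted to polynomials of degree at most $k$. \fin

\subsection{Proof of Theorem \ref{mdp}}

We keep the notation of Section \ref{smain}. Put $\eps=\eps_n=(a_n/u_n)^{1/2}$, so that $\eps\to0$ and $(\log n)/n=o(\eps^2)$. With $f_0=1$, let
\[
Y_{n,j}=\eps^{-1}\big(\sigma_n(f_j)-\nu_n(f_j)I_p\big),\qquad0\le j\le q .
\]
Fix $\theta_0,\dots,\theta_q\in\Sp$, put $h=\sum_jf_j\theta_j$, and define
\[
G_\pm=I_p-\tfrac12\eps h-\tfrac18\eps^2h^2\pm C\eps^3I_p .
\]
These Hermitian polynomials have bounded degree and commute with $h$. For a large constant $C$ and small $\eps$ we have $G_-^2\le I_p-\eps h\le G_+^2$ and $G_\pm^2=I_p-\eps h+O(\eps^3)$. The monotonicity of $\Lambda_n$ and Lemma \ref{laplace}(ii), with $\kappa=2$, give
\[
\Lambda_n(I_p-\eps h)=\eps\int\tr h\,d\nu_n+\frac{\eps^2}2\int\tr h^2\,d\nu_n+o(\eps^2).
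\]
Therefore
\[
\frac1{a_n}\log\E\exp\Big(a_n\sum_j\tr(\theta_jY_{n,j})\Big)
=\frac{\Lambda_n(I_p-\eps h)-\eps\int\tr h\,d\nu_n}{\eps^2}
\longrightarrow\frac12\sum_j\tr\theta_j^2 .
\]
By the G\"artner--Ellis theorem, $Y_n=(Y_{n,j})_{0\le j\le q}$ satisfies a LDP with speed $a_n$ and good rate function $\frac12\sum_{j=0}^q\tr y_j^2$.

We have $S_n=I_p+\eps Y_{n,0}$, and hence
\[
Z_{n,j}=S_n^{-1/2}\big(Y_{n,j}-\nu_n(f_j)Y_{n,0}\big)S_n^{-1/2}\qquad(1\le j\le q).
\]
Here $\nu_n(f_j)\to0$. So $Z_{n,j}-Y_{n,j}\to0$ uniformly on the events where $Y_n$ stays in a fixed bounded set. Since $(Y_n)$ is exponentially tight, $Z_n$ is exponentially equivalent to $(Y_{n,j})_{1\le j\le q}$. The result follows from \citet[Theorem 4.2.13]{DZ}. \fin

\subsection{Proof of Theorem \ref{thick}}

By Theorem \ref{main} we must show that $\nu_n\to\nu_K$. We use the equidistribution of asymptotically Fekete configurations.

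\begin{theorem}[\citealp{BBW}, Theorems A and C]\label{bbw}
Let $\mathcal L$ be a big line bundle on a connected compact complex manifold $Y$. Let $E\subset Y$ be compact and non-pluripolar, with a continuous Hermitian metric on $\mathcal L|_E$. Let $s_1,\dots,s_{M_n}$ be a basis of $H^0(Y,\mathcal L^{\otimes n})$. If configurations $(z_1^{(n)},\dots,z^{(n)}_{M_n})\in E^{M_n}$ satisfy
\[
\big|\det\big(s_i(z^{(n)}_j)\big)\big|\ge e^{-o(nM_n)}\max_{w\in E^{M_n}}\big|\det\big(s_i(w_j)\big)\big|,
\]
then their empirical measures converge weakly to the equilibrium measure of $E$ for the given metric.
\end{theorem}

If $K$ is non-pluripolar in $\C^d$, this applies directly to the Fekete points, with $Y=\mathbb P^d(\C)$. For a general thick set there can be more sections than polynomials, and we have to add a few points.

Let $\widetilde K$ be the disjoint union of all the $K_a$, and let $\varphi:\widetilde K\to K$ be the surjection given by the $\varphi_a$. The set $K\cap X_a$ is Zariski dense in $X_a$, so $K_a$ is Zariski dense in $Y_a$. We may therefore regard
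\[
\widetilde V_n=\bigoplus_aH^0(Y_a,\mathcal L_a^{\otimes n})
\]
as a space of functions on $\widetilde K$. It contains the functions $\ell_i\circ\varphi$. Let $M_{a,n}$ be the dimensions of the summands, and let $\widetilde N$ be their sum. With $r_a=\dim X_a$, the asymptotic Riemann--Roch theorem \citep[Sections 1.1 and 1.4]{Laz} gives
\begin{equation}\label{RR}
M_{a,n}\sim\deg(X_a)\frac{n^{r_a}}{r_a!},\qquad N_n\sim\sum_{a:\,r_a=r}\deg(X_a)\frac{n^r}{r!}.
\end{equation}
In particular $s=\widetilde N-N$ is $o(N)$.

Lift the Fekete points to $z_1,\dots,z_N\in\widetilde K$. The elements of $\widetilde V_n$ that vanish at these points form a space of dimension $s$. Take a basis $g_1,\dots,g_s$ of it. Choose $z_{N+1},\dots,z_{N+s}\in\widetilde K$ to maximize $|\det(g_i(z_{N+j}))|$, and call the maximum $\Delta>0$ (put $\Delta=1$ if $s=0$).

Consider evaluation determinants in the basis $\ell_1\circ\varphi,\dots,\ell_N\circ\varphi,g_1,\dots,g_s$ of $\widetilde V_n$. At $z=(z_1,\dots,z_{\widetilde N})$ the matrix is block triangular, and the determinant has modulus $\Delta$. At any other configuration, expand along the first $N$ rows. Their minors have modulus at most $1$, by the Fekete property, and the complementary minors have modulus at most $\Delta$. So the determinant is at most $\binom{\widetilde N}{s}\Delta$ in modulus. Thus $z$ is maximal up to a factor $2^{\widetilde N}$, a property that does not depend on the basis.

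Now use a basis adapted to the direct sum. The determinant vanishes unless each $K_a$ contains exactly $M_{a,n}$ points, and then it is, up to sign, the product of the determinants on the $K_a$. Hence the part of $z$ in each $K_a$ is itself maximal up to a factor $2^{\widetilde N}$. If $r_a=r$, this factor is $e^{o(nM_{a,n})}$, and Theorem \ref{bbw} shows that the empirical measure of this part tends to $\omega_a$. The components of lower dimension and the added points account for $o(N)$ points in all. Pushing forward by $\varphi$ and using \eqref{RR}, we get $\nu_n\to\nu_K$.

It remains to see that a semialgebraic $K$ is thick. Let $r_a=r$. The semialgebraic set $K\cap X_a$ is Zariski dense in $X_a$. So $X_a$ is defined over $\R$, and $K\cap X_a$ has real dimension $r$ \citep[Section 2.8]{BCR}. It therefore contains a nonempty open subset of the manifold of smooth real points of $X_a$. In suitable local holomorphic coordinates this is an open subset of $\R^r\subset\C^r$, which is non-pluripolar. Since $\varphi_a$ is an isomorphism there, $K_a$ is non-pluripolar. \fin

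\subsection{Proof of Proposition \ref{counter}}

On the line, the Fekete points of order $n$ maximize the product of the mutual distances of $n+1$ points. Let $b_j=0$ for even $j$ and $b_j=1$ for odd $j$. We construct finite sets $A_j\subset[0,1]$, starting from $A_0=\{0,1\}$ and $\eps_{-1}=1$.

Given $A_j$, let $\Delta_j$ be the product of its mutual distances and choose $0<\eps_j<\frac12\min(\eps_{j-1},\Delta_j)$. Obtain $A_{j+1}$ by adding $(j+1)|A_j|$ new points of $[0,1]$ within distance $\eps_j$ of $b_j$. The set $K=\bigcup_jA_j$ accumulates only at $0$ and $1$, so it is compact. Each of its points lies within $\eps_j$ of $A_j$.

Take $n=|A_j|-1$ with $j\ge1$. If two Fekete points were within $\eps_j$ of the same point of $A_j$, the product of distances would be at most $2\eps_j<\Delta_j$, which is impossible. So the Fekete points can be matched with the points of $A_j$ at distance at most $\eps_j$. A proportion at least $j/(j+1)$ of $A_j$ lies within $\eps_{j-1}$ of $b_{j-1}$. Hence both $\delta_0$ and $\delta_1$ are limit points of $(\nu_n)$, and Theorem \ref{main}(ii) applies. \fin

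\subsection{Proof of Corollary \ref{homog}}

An element $g$ of the group preserves $V_n$. So $\mu\mapsto g_*\mu$ induces an affine bijection of $\M_n^K$, which preserves the uniform distribution. Thus $(g_*\mu_n)$ is a uniform sequence whenever $(\mu_n)$ is.

Suppose that $\nu_n\to\nu'$ along a subsequence. By Theorem \ref{main}(i), both $\mu_n$ and $g_*\mu_n$ tend to $\nu'I_p$ in probability along it. Hence $g_*\nu'=\nu'$ for all $g$, that is, $\nu'=\nu$. Therefore $\nu_n\to\nu$, and Theorem \ref{main}(i) gives the LDP. \fin

\subsection{Proof of Theorem \ref{constr}}

Choose $\rho>0$ such that the closed ball $\bar B(c,\rho)$ lies in $\Phi(\PK)$. For small $t>0$, the point $(c-t\Phi(\nu I_p))/(1-t)$ is in this ball, so it equals $\Phi(\tau)$ for some $\tau\in\PK$. The measure $t\nu I_p+(1-t)\tau$ belongs to $\mathcal P_c$ and has rate at most $-p^2\log t$. Thus $\min_{\mathcal P_c}\I_\nu<\infty$.

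Let $(\mu_n)$ be an unconstrained uniform sequence. For a Borel set $U\subset\PK$ defined by conditions on the moments of order at most $n$, let $g_n(U,z)$ be the volume of the slice $\m_n(U\cap\{\Phi=z\})$. We normalize it, by a constant depending only on $n$, so that
\[
\Prob\big(\mu_n\in U,\ \Phi(\mu_n)\in dz\big)=g_n(U,z)\,dz .
\]
With $\gamma_n=g_n(\PK,c)$ we have $g_n(U,c)=\gamma_n\,\Prob(\mu_n^c\in U)$.

Fix $\mu\in\mathcal P_c$ and $j\ge k$, and put $U_\delta=\{\mu'\in\PK:|\m_j(\mu')-\m_j(\mu)|<\delta\}$. Take $0<\eps<1$ with $\eps\operatorname{diam}\M_j^K<\delta$. Suppose that one of the points $z,z'\in\R^q$ equals $c$ and the other lies in $\bar B(c,\eps\rho)$. Then $(z'-(1-\eps)z)/\eps$ lies in $\bar B(c,\rho)$, so it equals $\Phi(\tau)$ for some $\tau\in\PK$. The map $\mu'\mapsto(1-\eps)\mu'+\eps\tau$ sends $U_\delta\cap\{\Phi=z\}$ into $U_{2\delta}\cap\{\Phi=z'\}$. On moments it is a homothety of ratio $1-\eps$. Hence, for $n\ge j$,
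\[
g_n(U_{2\delta},z')\ge(1-\eps)^{p^2N_n}g_n(U_\delta,z).
\]
Integrate over the free point, and let $v$ be the volume of $\bar B(c,\eps\rho)$. This gives
\begin{align*}
v\,g_n(U_{2\delta},c)&\ge(1-\eps)^{p^2N_n}\,\Prob\big(\mu_n\in U_\delta,\ |\Phi(\mu_n)-c|<\eps\rho\big),\\
v\,g_n(U_\delta,c)&\le(1-\eps)^{-p^2N_n}\,\Prob(\mu_n\in U_{2\delta}).
\end{align*}
Apply Theorem \ref{main} and then let $\eps\to0$:
\[
\liminf_n\frac1{N_n}\log g_n(U_{2\delta},c)\ge-\I_\nu(\mu),\qquad
\limsup_n\frac1{N_n}\log g_n(U_\delta,c)\le-\inf_{\overline{U_{2\delta}}}\I_\nu .
\]
As $j$ and $\delta$ vary, the $U_\delta$ form a base of neighbourhoods of $\mu$. Also $\I_\nu$ is lower semicontinuous and $\mathcal P_c$ is compact. So the finite measures $\gamma_n\Prob(\mu_n^c\in\cdot\,)$ satisfy both large deviation bounds on $\mathcal P_c$ with the function $\I_\nu$. Taking the whole space gives $N_n^{-1}\log\gamma_n\to-\min_{\mathcal P_c}\I_\nu$. Division by $\gamma_n$ completes the proof. \fin

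\section{Appendix: two lemmas on volume and entropy}

The first lemma is a crude form of the comparison of a volume with a projection and a section, see \citet{RS}.

\begin{lemma}\label{convex}
Let $A,A'\subset\R^D$ be convex bodies, each containing a ball of radius $\rho$ and contained in a ball of radius $R$. Assume that $\pi A=\pi A'$ for a linear map $\pi$ whose kernel has dimension $s<D$. Then
\[
\Big|\log\frac{\vol A}{\vol A'}\Big|\le s\log\frac{eDR}\rho .
\]
\end{lemma}

\noindent{\bf Proof:}
If $s=0$, then $A=A'$. Let $s\ge1$. We may take $\pi$ to be the orthogonal projection onto $(\ker\pi)^\perp$. Put $Q=\pi A=\pi A'$, and let $v_s$ be the volume of the unit ball of $\R^s$. By Fubini's theorem, $\vol A\le v_sR^s\vol Q$.

Let $B\subset A'$ be a ball with centre $b$ and radius $\rho$. By convexity, $A'\supset(1-\frac1D)A'+\frac1DB$. So the fibre of $A'$ over each point of $(1-\frac1D)Q+\frac1D\pi b$ contains an $s$-dimensional ball of radius $\rho/D$. Therefore
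\[
\vol A'\ge\Big(1-\frac1D\Big)^{D-s}v_s\Big(\frac\rho D\Big)^s\vol Q\ge e^{-1}v_s\Big(\frac\rho D\Big)^s\vol Q .
\]
Divide the two estimates, and then exchange $A$ and $A'$. \fin

\medskip
The second lemma is the convex duality behind the matricial reversed Kullback information, a functional studied in \citet{GR} and \citet{GNR19}. We include a proof because we need it for arbitrary $K$ and $\nu$.

\begin{lemma}\label{entropy}
Let $\nu$ be a scalar probability measure on $K$. For $\mu\in\PK$,
\[
\I_\nu(\mu)=p\sup_{F}\Big\{p-\la F,\mu\ra+\int\log\det F\,d\nu\Big\},
\]
where the supremum is over continuous $F>0$. The function $\I_\nu$ is a good rate function, and its only zero is $\nu I_p$.
\end{lemma}

\noindent{\bf Proof:}
For $y\ge0$ in $\Sp$ we have
\begin{equation}\label{logdet}
\log\det y\le\tr y-p,
\end{equation}
with equality only at $I_p$. In particular the integral in \eqref{rate} is well defined. Taking $y=F^{1/2}WF^{1/2}$ and using $\la F,\mu^s\ra\ge0$ shows that the supremum is at most $-\int\log\det W\,d\nu$.

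The supremum does not change if we allow Borel functions $F$ with values in a set $\{t^{-1}I_p\le y\le tI_p\}$. Indeed, this set is closed and convex, so such an $F$ is a limit in $L^1(\nu+\tr\mu)$ of continuous functions with values in the same set, on which $\log\det$ is Lipschitz. Let $Z$ be a Borel set that carries $\mu^s$ and has $\nu(Z)=0$. Take
\[
F=\eps I_p+\mathbf 1_{K\setminus Z}\,(W+\eps I_p)^{-1}.
\]
Then $\la F,\mu\ra\le\eps p+p$, so the supremum is at least $-\eps p-\int\log\det(W+\eps I_p)\,d\nu$. Monotone convergence as $\eps\downarrow0$ proves the formula.

The formula shows that $\I_\nu$ is lower semicontinuous on the compact space $\PK$. By \eqref{logdet},
\[
\I_\nu(\mu)\ge p\Big(p-\int\tr W\,d\nu\Big)=p\tr\mu^s(K)\ge0,
\]
with equality throughout exactly when $W=I_p$ almost everywhere and $\mu^s=0$. \fin

\end{document}
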